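\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Note}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf The Dirac operator with a summable potential:\\[2pt]
a short proof of the Riesz basis property.}

\bigskip
\textit{Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

We consider the operator $-B\mathbf y'+Q(x)\mathbf y$ on $[0,\pi]$ with an arbitrary complex
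matrix $Q\in L_1$ and regular boundary conditions. By a theorem of Savchuk and Shkalikov, its root
functions form a Riesz basis with parentheses in $(L_2[0,\pi])^2$, and a Riesz basis without
parentheses when the operator is strongly regular. We prove both statements by one short argument,
which needs only the explicit Green function of the free operator, a Neumann series and Bessel's
inequality. No asymptotics of solutions and no transformation operators are used. The same
argument gives the asymptotics of eigenvalues and eigenfunctions, with remainders in $l_{p'}$ when
$Q\in L_p$, $1<p\le2$.

\medskip
Key words: \textit{Dirac operator, summable potential, regular boundary conditions, Green function,
Riesz basis.}

\vskip 1cm

\section*{Introduction and notation.}

Let $\HH=L_2[0,\pi]\oplus L_2[0,\pi]$, and let
$$
l_Q(\mathbf y)=-B\mathbf y'+Q\mathbf y,\qquad
B=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
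Q=\begin{pmatrix}q_1&q_2\\q_3&q_4\end{pmatrix},
$$
where the $q_j$ are complex functions from $L_1[0,\pi]$. Given four columns
$a_1,\dots,a_4\in\CC^2$, put
$$
U(\mathbf y)=a_1y_1(0)+a_2y_2(0)+a_3y_1(\pi)+a_4y_2(\pi).
$$
Our subject is the operator $L=L_{Q,U}$ which acts as $l_Q$ on the absolutely continuous functions
$\mathbf y$ with $l_Q(\mathbf y)\in\HH$ and $U(\mathbf y)=0$.

Regular boundary conditions for first order systems go back to Birkhoff and Langer \cite{BL}. For
$Q\in L_2$ the basis problem was solved by Djakov and Mityagin \cite{DM}, who showed that the
spectral projections are quadratically close to the free ones. For $Q\in L_1$ the result is
Theorem 4.9 of Savchuk and Shkalikov \cite{SS}. Its strongly regular part was obtained independently
by Lunyov and Malamud \cite{LM1,LM2}. Savchuk and Sadovnichaya \cite{SaSa} simplified the proof of
that part and gave a detailed proof for two-dimensional subspaces. Systems of size $n\times n$ are
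treated in \cite{LM3}.

All the proofs for $Q\in L_1$ that we know begin by describing the solutions of
$l_Q(\mathbf y)=\la\mathbf y$ for large $\la$. This is done with Pr\"ufer variables in \cite{SS},
with transformation operators in \cite{LM2,LM3}, and by joining asymptotics in strips and in
sectors in \cite{SaSa}; see \cite{SS2,GR} for other ways to obtain such asymptotics. One then
studies the characteristic determinant, proves completeness, constructs the biorthogonal system
and checks the Bessel property. The case without strong regularity takes a further argument, which
in \cite{SS,LM2,LM3} passes through the Katsnelson--Markus--Matsaev theorem.

The aim of this paper is to prove the theorem without any of this machinery. We reflect one
component of $\mathbf y$, after which the free operator is $-i\,d/dx$ with a condition
$u(\pi)=Mu(0)$. The resolvents $R$ and $R_0$ of the perturbed and the free operator then satisfy
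$$
|\langle(R(\la)-R_0(\la))f,g\rangle|\le C\,\|R_0(\la)f\|_w\,\|R_0(\la)^*g\|_w ,
$$
where $\|\cdot\|_w$ is an $L_2$-norm with a summable weight made from the potential. For fixed $x$
the values $(R_0(\la+2n)f)(x)$ are, up to unimodular factors, the Fourier coefficients of a single
function. So the inequality can be summed over small circles around the eigenvalues, which gives
unconditional convergence. Integrated over large squares, the same inequality gives completeness.
The result is Theorem \ref{tm:main}. The asymptotic formulas of Theorem \ref{tm:as} (compare
\cite[Theorems 4.3, 4.5 and 4.8]{SS}) are a by-product and are not needed for the basis property.

Several of the ingredients are known. The scheme of bounding $\sum|\langle P_nf,g\rangle|$ by
contour integrals of $R-R_0$ is standard in perturbation theory; see Motovilov and Shkalikov
\cite{MoSh}. The closest use of it is by Mityagin and Siegl \cite{MS}, who treat Dirac operators
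with Dirichlet conditions and potentials whose Fourier coefficients decay like a power. That class
contains distributions, but does not contain $L_1$. Our Lemma \ref{lem:bessel} is a discrete form
of smoothness in the sense of Kato \cite{K2}. The free resolvent is used as a map
$L_1\to L_\infty$, far from the real axis, in \cite[Theorem 4.1]{SS}. Estimating the square of an
integral operator which is not itself small is a device from the asymptotic theory of solutions,
see \cite[Lemma 2.3]{SS} and \cite{SS2}. The link between Dirac systems and equations with a
reflection is familiar from the work of Khromov and his coauthors, see for instance \cite{KKh}.
Our contribution is to combine these devices so that the perturbed equation never has to be
solved.

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix,
$\|\cdot\|_p$ for the norm in $L_p[0,\pi]$ of a scalar, vector or matrix function, and $\|\cdot\|$
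for the norm in $\HH$. We put $\langle f,g\rangle=\int_0^\pi g(x)^*f(x)\,dx$ whenever the integral
exists, and $1/p+1/p'=1$. Constants $C$ may depend on the operator and on the number $\delta$ fixed
in Section 2, but not on $\la$, $x$, $t$, $f$, $g$ or summation indices. Contours are oriented
counterclockwise. References to \cite{SS} follow the numbering of its arXiv version.

\section{Preliminary facts.}

Put $J_{jk}=\det(a_j,a_k)$. The operator $L$ is called \textit{regular} if
\begin{equation}\label{reg}
J_{14}+J_{32}\pm i(J_{42}-J_{13})\ne0\quad\text{for both signs}.
\end{equation}
This is assumed from now on. We compare $L$ with $L^0=L_{Q_0,U}$, where
$$
Q_0=\tfrac12(q_1+q_4)I+\tfrac12(q_2-q_3)B
$$
is the part of $Q$ that commutes with $B$. We call $L$ \textit{strongly regular} if all eigenvalues
of $L^0$ are algebraically simple.

\begin{Note}
These are the definitions of \cite{SS}. There the potential is first normalized so that
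$q_1+q_4=0$. In that case multiplication by $E(x)=\exp\frac12\int_0^x(q_2-q_3)\,dt$ makes $L^0$
similar to the operator with zero potential and columns $a_1,a_2,E(\pi)a_3,E(\pi)a_4$, which is the
comparison operator of \cite[Section 4.2]{SS}. (The exponent has the opposite sign there, which
corresponds to the expression $B\mathbf y'+Q\mathbf y$.)
\end{Note}

For an invertible matrix $M$ and a matrix function $W\in L_1$ define the \textit{model operator}
\begin{equation}\label{model}
Au=-iu'+\cW u,\qquad (\cW u)(x)=W(x)u(\pi-x),\qquad u(\pi)=Mu(0).
\end{equation}
Its domain consists of the absolutely continuous $u$ that satisfy the boundary condition and have
$Au\in\HH$. Let $A_0$ be the same operator with $W=0$.

\begin{Lemma}\label{lem:red}
There are $M$, $W$ and a linear map $T$, bounded and boundedly invertible in every $L_r$,
$1\le r\le\infty$, such that $L=TAT^{-1}$ and $L^0=TA_0T^{-1}$. If $Q\in L_p$, then $W\in L_p$.
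\end{Lemma}

\begin{proof}
For $e_\pm=(1,\pm i)^t$ we have $Be_\pm=\pm ie_\pm$, $Q_0e_\pm=d_\pm e_\pm$ and
$(Q-Q_0)e_\mp=v_\pm e_\pm$, where
$$
2d_\pm=q_1+q_4\pm i(q_2-q_3),\qquad 2v_\pm=q_1-q_4\mp i(q_2+q_3).
$$
Put $\varphi_\pm(x)=\exp\left(\mp i\int_0^xd_\pm\,dt\right)$ and
$$
(Tu)(x)=\varphi_+(x)u_1(x)\,e_++\varphi_-(x)u_2(\pi-x)\,e_-.
$$
Differentiation gives $l_{Q_0}(Tu)=T(-iu')$ and $l_Q(Tu)=T(-iu'+\cW u)$, where
$$
W(x)=\begin{pmatrix}0&(v_+\varphi_-/\varphi_+)(x)\\
(v_-\varphi_+/\varphi_-)(\pi-x)&0\end{pmatrix}.
$$
With $b_\pm=a_1\pm ia_2$ and $c_\pm=a_3\pm ia_4$, the boundary form becomes
$$
U(Tu)=\bigl(b_+,\ \varphi_-(\pi)c_-\bigr)u(0)+\bigl(\varphi_+(\pi)c_+,\ b_-\bigr)u(\pi).
$$
Both $2\times2$ matrices here are invertible by \eqref{reg}, because
$$
\det(b_\pm,c_\mp)=\mp i\bigl[J_{14}+J_{32}\mp i(J_{42}-J_{13})\bigr].
$$
Thus $U(Tu)=0$ is equivalent to $u(\pi)=Mu(0)$ with an invertible $M$.
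\end{proof}

We use the following textbook properties of Riesz projections \cite[I.4.6, III.6.4--6.5]{K1}. If a
simple closed contour lies in the resolvent set of a closed operator $A$, then the integral
$P=-\frac1{2\pi i}\oint(A-\la)^{-1}d\la$ over it is a projection, and
\begin{equation}\label{calc}
(A-\nu)^kP=-\frac1{2\pi i}\oint(\la-\nu)^k(A-\la)^{-1}d\la,\qquad \nu\in\CC,\ k=0,1,\dots
\end{equation}
Contours with disjoint interiors give projections whose product is zero. If $P$ has finite rank,
then the spectrum inside the contour consists of finitely many eigenvalues, and $\Ran P$ is the sum
of their root subspaces. A norm-continuous path of projections has constant rank.

Closed subspaces $\HH_j\subset\HH$ form a \textit{Riesz basis of subspaces} (an unconditional basis
of subspaces) if the map $\{f_j\}\mapsto\sum f_j$ is an isomorphism of the orthogonal sum
$\bigoplus\HH_j$ onto $\HH$. The next criterion is classical, see \cite[Ch.~VI]{GK}. We include its
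proof.

\begin{Lemma}\label{lem:crit}
Let $\{P_j\}$ be a sequence of bounded projections with $P_jP_k=0$ for $j\ne k$. Suppose that for
all $f,g\in\HH$
\begin{equation}\label{crit}
\sum_j|\langle P_jf,g\rangle|\le C\|f\|\,\|g\|,\qquad
\sum_j\langle P_jf,g\rangle=\langle f,g\rangle.
\end{equation}
Then the subspaces $\Ran P_j$ form a Riesz basis of subspaces.
\end{Lemma}

\begin{proof}
Let $f=\sum f_j$ be a finite sum with $f_j\in\Ran P_j$. For any signs $\theta_j=\pm1$ the
corresponding finite sum $S=\sum\theta_jP_j$ has norm at most $C$, and $S^2f=f$. Hence
$C^{-1}\|f\|\le\|\sum\theta_jf_j\|\le C\|f\|$. Squaring and averaging over the signs, we get
$$
C^{-2}\|f\|^2\le\sum\|f_j\|^2\le C^2\|f\|^2.
$$
Such sums $f$ are dense, since a vector $g$ orthogonal to all of them has
$\|g\|^2=\sum\langle P_jg,g\rangle=0$.
\end{proof}

\section{The model operator with zero potential.}

{\bf 2.1.} Write $M=e^{i\pi\Lambda}$, where the eigenvalues of the matrix $\Lambda$ have real parts
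in $(-1,1]$. The substitution $u=e^{i\Lambda x}v$ turns $A_0$ into $-i\,d/dx+\Lambda$ with periodic
conditions. This operator acts on the plane $e^{2inx}\CC^2$ as the matrix $2n+\Lambda$. Therefore
the eigenvalues of $A_0$ form the set
$$
\sigma_0=\spec\Lambda+2\ZZ=\{\nu\in\CC:\ e^{i\pi\nu}\in\spec M\},
$$
and they all have the same algebraic multiplicity $m$. We have $m=1$ if $M$ has two distinct
eigenvalues, which is the strongly regular case, and $m=2$ otherwise.

Each $\nu\in\sigma_0$ is uniquely written as $\kappa+2n$ with $\kappa\in\spec\Lambda$, and its Riesz
projection is
$$
P_\nu^0=e^{i\Lambda x}\,\Pi_\kappa F_n\,e^{-i\Lambda x}.
$$
Here $\Pi_\kappa$ is the spectral projection of the matrix $\Lambda$, and $F_n$ is the orthogonal
projection onto $e^{2inx}\CC^2$. By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{free}
\sum_{\nu\in\sigma_0}|\langle P^0_\nu f,g\rangle|\le C\|f\|\,\|g\|,\qquad
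\sum_{\nu\in\sigma_0}\langle P^0_\nu f,g\rangle=\langle f,g\rangle.
\end{equation}

Fix a vertical line $\Re\la=c$ that misses $\sigma_0$. Choose $\delta>0$ so that the discs
$|\la-\nu|\le\delta$, $\nu\in\sigma_0$, meet neither one another nor this line. Let $\gamma_\nu$ be
their boundary circles, and put
$$
\Omega=\{\la\in\CC:\ \operatorname{dist}(\la,\sigma_0)\ge\delta\}.
$$

{\bf 2.2.} Let $\la\notin\sigma_0$ and $f\in L_1$. The absolutely continuous solutions of
$-iu'-\la u=f$ are $u(x)=e^{i\la x}u(0)+i\int_0^xe^{i\la(x-t)}f(t)\,dt$. Exactly one of them
satisfies $u(\pi)=Mu(0)$, namely
$$
(R_0(\la)f)(x)=\int_0^\pi G(x,t,\la)f(t)\,dt,
$$
where
\begin{equation}\label{green}
G(x,t,\la)=i\,(M-e^{i\pi\la})^{-1}\times
\begin{cases}e^{i\la(x-t)}M,& t\le x,\\ e^{i\la(x-t+\pi)}I,& t>x.\end{cases}
\end{equation}
On $\HH$ the operator $R_0(\la)$ is the resolvent $(A_0-\la)^{-1}$. Its adjoint $R_0(\la)^*$ has
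the kernel $G(t,x,\la)^*$.

\begin{Lemma}\label{lem:green}
For $\la\in\Omega$ and $n\in\ZZ$,
\begin{equation}\label{G}
|G(x,t,\la)|\le C,\qquad G(x,t,\la+2n)=e^{2in(x-t)}G(x,t,\la).
\end{equation}
In particular, the operators $R_0(\la):L_1\to C[0,\pi]$ are uniformly bounded on $\Omega$.
\end{Lemma}

\begin{proof}
The identity is clear from \eqref{green}. The exponentials after the brace have the form
$e^{i\la s}$ with $0\le s\le\pi$, so they do not exceed $1+|e^{i\pi\la}|$ in modulus. The function
$(1+|e^{i\pi\la}|)\,|(M-e^{i\pi\la})^{-1}|$ is continuous and $2$-periodic on the closed set
$\Omega$. It tends to $|M^{-1}|$ as $\Im\la\to+\infty$ and to $1$ as $\Im\la\to-\infty$. Hence it
is bounded.
\end{proof}

{\bf 2.3.} We draw two consequences from Lemma \ref{lem:green}. The first concerns the operator
$R_1(\la)=R_0(\la)\cW R_0(\la)$, whose kernel is
\begin{equation}\label{G1}
G_1(x,t,\la)=\int_0^\pi G(x,s,\la)\,W(s)\,G(\pi-s,t,\la)\,ds.
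\end{equation}

\begin{Lemma}\label{lem:decay}
Let $\la\to\infty$ in $\Omega$. Then
\begin{itemize}
\item[(a)] $\|R_0(\la)f\|_\infty+\|R_0(\la)^*f\|_\infty=O(|\la|^{-1})$ for every step function $f$;
\item[(b)] $\sup_{x,t}|G_1(x,t,\la)|\to0$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $F(s)=e^{as}F_0$ on an interval, with $F_0$ constant and $a\ne0$, then $F=F'/a$, and so the
integral of $F$ over this interval has norm at most $2|a|^{-1}\sup|F|$.

(a) Cut $[0,\pi]$ at $x$ and at the jumps of $f$. On each piece the functions $G(x,s,\la)f(s)$ and
$G(s,x,\la)^*f(s)$ have this form, with $|a|=|\la|$. They are uniformly bounded by \eqref{G}.

(b) First let $W$ be a step function. Cut $[0,\pi]$ at $x$, at $\pi-t$ and at the jumps of $W$. On
each piece the integrand in \eqref{G1} has the same form, with $a=-2i\la$, and it is uniformly
bounded. Hence $G_1=O(|\la|^{-1})$ uniformly in $x$ and $t$. The general case follows, because
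$G_1$ is linear in $W$, $|G_1|\le C\|W\|_1$ with $C$ independent of $W$, and step functions are
dense in $L_1$.
\end{proof}

For the second consequence we introduce the weight $w\in L_1$ and the seminorm
$$
w(x)=|W(x)|+|W(\pi-x)|,\qquad \|u\|_w^2=\int_0^\pi w(x)|u(x)|^2\,dx.
$$
For bounded $u$ and $v$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{w}
|\langle\cW u,v\rangle|\le\|u\|_w\|v\|_w,\qquad
\|\cW u\|_1\le C\|u\|_w,\qquad \|u\|_w\le C\|u\|_\infty.
\end{equation}

\begin{Lemma}\label{lem:bessel}
For all $\la\in\Omega$ and $f\in\HH$,
$$
\sum_{n\in\ZZ}\|R_0(\la+2n)f\|_w^2\le C\|f\|^2,\qquad
\sum_{n\in\ZZ}\|R_0(\la+2n)^*f\|_w^2\le C\|f\|^2.
$$
\end{Lemma}

\begin{proof}
Fix $x$. By \eqref{G} and Bessel's inequality,
\begin{multline*}
\sum_n\bigl|(R_0(\la+2n)f)(x)\bigr|^2
=\sum_n\left|\int_0^\pi e^{-2int}G(x,t,\la)f(t)\,dt\right|^2\\
\le\pi\int_0^\pi|G(x,t,\la)f(t)|^2dt\le C\|f\|^2.
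\end{multline*}
Multiply by $w(x)$ and integrate. The kernel $G(t,x,\la)^*$ also satisfies \eqref{G}, which gives
the second inequality.
\end{proof}

\section{The operator with a summable potential.}

{\bf 3.1.} We begin with the inequality announced in the introduction. The argument $\la$ is often
omitted.

\begin{Theorem}\label{tm:res}
There is $\rho>0$ such that all $\la\in\Omega$ with $|\la|\ge\rho$ belong to the resolvent set of
$A$. For these $\la$ the resolvent $R(\la)=(A-\la)^{-1}$ extends to an operator $L_1\to C[0,\pi]$
of norm at most $C$, and
\begin{equation}\label{key}
|\langle(R(\la)-R_0(\la))f,g\rangle|\le C\,\|R_0(\la)f\|_w\,\|R_0(\la)^*g\|_w,\qquad f,g\in\HH.
\end{equation}
\end{Theorem}

\begin{proof}
{\it Step 1.} The map $\cW:C[0,\pi]\to L_1$ is bounded. Consider the operator $K=R_0\cW$ in
$C[0,\pi]$. By Lemma \ref{lem:green} its norm is bounded on $\Omega$. Since $K^2=R_1\cW$, Lemma
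\ref{lem:decay}(b) provides $\rho$ such that the norm of $K^2$ is at most $1/2$ for
$\la\in\Omega$, $|\la|\ge\rho$. For these $\la$ the inverse
$$
(I+K)^{-1}=(I-K)(I-K^2)^{-1}
$$
exists and is uniformly bounded.

Let $f\in\HH$. A function $u$ lies in the domain of $A$ and solves $(A-\la)u=f$ if and only if it
is continuous and $u=R_0(f-\cW u)$, that is, $(I+K)u=R_0f$. Hence $A-\la$ has the bounded inverse
\begin{equation}\label{R}
R=(I+K)^{-1}R_0.
\end{equation}
In particular, $A$ is closed. The right-hand side of \eqref{R} is uniformly bounded from $L_1$ to
$C[0,\pi]$.

{\it Step 2.} Substituting $(I+K)^{-1}=I-K+K(I+K)^{-1}K$ into \eqref{R}, we obtain
$$
R-R_0=-R_0\cW R_0+R_0\cW R\,\cW R_0.
$$
Put $u=R_0f$ and $v=R_0^*g$. These functions are bounded, and by Fubini's theorem
$$
\langle(R-R_0)f,g\rangle=-\langle\cW u,v\rangle+\langle\cW R\,\cW u,v\rangle.
$$
By \eqref{w} the right-hand side is at most $(\|u\|_w+\|R\,\cW u\|_w)\|v\|_w$ in modulus. Finally,
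by \eqref{w} and Step 1,
$$
\|R\,\cW u\|_w\le C\|R\,\cW u\|_\infty\le C\|\cW u\|_1\le C\|u\|_w.
$$
This proves \eqref{key}.
\end{proof}

{\bf 3.2.} For $N\in\mathbb N$ let $\Gamma_N$ be the boundary of the square $|\Re\la-c|\le2N$,
$|\Im\la|\le2N$. Fix $N_0$ so large that $\Gamma_{N_0}$ encloses the disc $|\la|\le\rho$ and all
the circles $\gamma_\nu$ lie in the strip $|\Im\la|<2N_0$. Then $\Gamma_N\subset\Omega$ for
$N\ge N_0$. Let $\sigma'$ be the part of $\sigma_0$ outside $\Gamma_{N_0}$, and put
$$
P_*=-\frac1{2\pi i}\oint_{\Gamma_{N_0}}R(\la)\,d\la,\qquad
P_\nu=-\frac1{2\pi i}\oint_{\gamma_\nu}R(\la)\,d\la,\quad\nu\in\sigma'.
$$
By Theorem \ref{tm:res} these contours enclose the whole spectrum of $A$. The projection of $A_0$
that corresponds to $P_*$ is $P_*^0=\sum_{\nu\in\sigma_0\setminus\sigma'}P_\nu^0$. Its rank is
$4N_0$.

\begin{Corollary}\label{co:rank}
We have $\rank P_*=4N_0$ and $\rank P_\nu=m$. In particular, the spectrum of $A$ consists of
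isolated eigenvalues of finite algebraic multiplicity.
\end{Corollary}

\begin{proof}
Replace $W$ by $\tau W$, $0\le\tau\le1$. Step 1 above holds with the same $\rho$, and the resolvent
is $(I+\tau K)^{-1}R_0$. It is norm-continuous in $\tau$, uniformly on each contour. So the ranks at
$\tau=1$ are those at $\tau=0$.
\end{proof}

{\bf 3.3.} We next derive the asymptotic formulas. A reader interested only in the basis property
may go on to Subsection 3.4. Let $\{\la_n^0\}_{n\in\ZZ}$ be the eigenvalues of $L^0$, that is, the
points of $\sigma_0$, each repeated $m$ times and ordered by their real parts.

\begin{Theorem}\label{tm:as}
Let $L$ be regular and $Q\in L_p$, $1\le p\le2$. The eigenvalues of $L$, counted with algebraic
multiplicity, can be numbered so that
$$
|\la_n-\la_n^0|^m\le\varepsilon_n,\qquad n\in\ZZ,
$$
where $\varepsilon_n\to0$ as $|n|\to\infty$, and $\{\varepsilon_n\}\in l_{p'}$ if $p>1$.

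Suppose that $L$ is strongly regular. Let $\mathbf y_n^0$ and $\mathbf z_n^0$ be unit eigenfunctions
of $L^0$ and $(L^0)^*$ for $\la_n^0$ and $\overline{\la_n^0}$. Then for large $|n|$ the operators
$L$ and $L^*$ have eigenfunctions $\mathbf y_n$ and $\mathbf z_n$ for $\la_n$ and $\overline{\la_n}$
such that
$$
\|\mathbf y_n-\mathbf y_n^0\|_{p'}+\|\mathbf z_n-\mathbf z_n^0\|_{p'}\le C\varepsilon_n.
$$
\end{Theorem}

\noindent(The adjoint $L^*$ exists, since the root functions of $L$ are complete by Theorem
\ref{tm:main}.)

\begin{proof}
{\it Step 1.} Let $\eta(\la)$ be the norm of $G_1(\cdot,\cdot,\la)$ in $L_{p'}([0,\pi]^2)$. By
H\"older's inequality it bounds the norm of $R_1:L_p\to L_{p'}$. Put
$\eta_\nu=\oint_{\gamma_\nu}\eta(\la)\,|d\la|$. By Lemma \ref{lem:decay}(b), $\eta_\nu\to0$ as
$|\nu|\to\infty$.

Let $p>1$. By \eqref{G},
$$
G_1(x,t,\la+2n)=e^{2in(x-t)}\int_0^\pi e^{-4ins}\,G(x,s,\la)W(s)G(\pi-s,t,\la)\,ds.
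$$
The Hausdorff--Young inequality says that the Fourier coefficients of $F\in L_p$, $1<p\le2$, have
$l_{p'}$-norm at most $C\|F\|_p$. Hence $\sum_n|G_1(x,t,\la+2n)|^{p'}\le C$ for all $x$, $t$ and
$\la\in\Omega$. Integrating in $x$, $t$ and $\la\in\gamma_\kappa$, $\kappa\in\spec\Lambda$, and
applying H\"older's inequality on the circles, we get $\{\eta_\nu\}\in l_{p'}$.

{\it Step 2.} From \eqref{R} we have $R-R_0=-(I+K)^{-1}R_1=-(I-R\,\cW)R_1$. The operator $R\,\cW$ is
uniformly bounded in $L_{p'}$, because $\|\cW u\|_1\le\|W\|_p\|u\|_{p'}$. Thus
$\|R-R_0\|_{L_p\to L_{p'}}\le C\eta(\la)$. We use \eqref{calc} with $k=0$ and $k=m$. Since
$(A_0-\nu)^mP_\nu^0=0$, it gives
\begin{equation}\label{close}
\|P_\nu-P_\nu^0\|_{L_p\to L_{p'}}\le C\eta_\nu,\qquad
\|(A-\nu)^mP_\nu\|_{L_p\to L_{p'}}\le C\eta_\nu.
\end{equation}
Apply the second inequality to an eigenfunction whose eigenvalue $\la$ lies inside $\gamma_\nu$. As
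$p\le p'$, we obtain $|\la-\nu|^m\le C\eta_\nu$. By Corollary \ref{co:rank}, each of our contours
encloses as many $\la_n$ as $\la_n^0$. This proves the first assertion, with
$\varepsilon_n=C\eta_{\la_n^0}$ for large $|n|$.

By Lemma \ref{lem:red} the first inequality in \eqref{close} also holds for the projections
$TP_\nu T^{-1}$ and $TP_\nu^0T^{-1}$ of $L$ and $L^0$. By duality it holds for their adjoints. If
$m=1$, it remains to take $\nu=\la_n^0$, $\mathbf y_n=TP_\nu T^{-1}\mathbf y_n^0$ and
$\mathbf z_n=(TP_\nu T^{-1})^*\mathbf z_n^0$. These functions are nonzero for large $|n|$, since
$p'\ge2$.
\end{proof}

{\bf 3.4.} We come to the main result, which is \cite[Theorem 4.9]{SS}.

\begin{Theorem}\label{tm:main}
Let $Q\in L_1$ and let $L=L_{Q,U}$ be regular. Then the spectrum of $L$ is discrete, and the
following holds.
\begin{itemize}
\item[(a)] If $L$ is strongly regular, then all but finitely many of its eigenvalues are simple, and
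its eigenfunctions (of norm one) and associated functions form a Riesz basis of $\HH$.
\item[(b)] If $L$ is not strongly regular, then each circle $\gamma_\nu$, $\nu\in\sigma'$, encloses
two eigenvalues, counted with multiplicity. The two-dimensional spectral subspaces of these pairs,
together with the finite-dimensional spectral subspace of the remaining eigenvalues, form a Riesz
basis of subspaces of $\HH$.
\end{itemize}
\end{Theorem}

\begin{proof}
We verify \eqref{crit} for the family consisting of $P_*$ and $P_\nu$, $\nu\in\sigma'$.

{\it Step 1. The bound.} We have $\gamma_{\kappa+2n}=\gamma_\kappa+2n$. So \eqref{key}, the
Cauchy--Schwarz inequality and Lemma \ref{lem:bessel} give
\begin{multline*}
\sum_{\nu\in\sigma'}|\langle(P_\nu-P_\nu^0)f,g\rangle|\\
\le C\sum_{\kappa\in\spec\Lambda}\oint_{\gamma_\kappa}
\sum_{n\in\ZZ}\|R_0(\la+2n)f\|_w\,\|R_0(\la+2n)^*g\|_w\,|d\la|\le C\|f\|\,\|g\|.
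\end{multline*}
Together with \eqref{free} and the boundedness of $P_*$, this is the inequality in \eqref{crit}.

{\it Step 2. The sum.} Let $f$ and $g$ be step functions. For $N\ge N_0$ Cauchy's theorem gives
$$
\langle(P_*-P_*^0)f,g\rangle
+\sum_{\substack{\nu\in\sigma'\\ \text{inside }\Gamma_N}}\langle(P_\nu-P_\nu^0)f,g\rangle
=-\frac1{2\pi i}\oint_{\Gamma_N}\langle(R-R_0)f,g\rangle\,d\la.
$$
By \eqref{key}, \eqref{w} and Lemma \ref{lem:decay}(a), the integrand is $O(N^{-2})$. The contour
has length $16N$. Letting $N\to\infty$ and using \eqref{free}, we find
$$
\langle P_*f,g\rangle+\sum_{\nu\in\sigma'}\langle P_\nu f,g\rangle=\langle f,g\rangle.
$$
By Step 1 the left-hand side is a bounded sesquilinear form. Hence the identity holds for all
$f,g\in\HH$.

{\it Step 3.} By Lemmas \ref{lem:crit} and \ref{lem:red}, the spectral subspaces $T\Ran P_*$ and
$T\Ran P_\nu$ of $L$ form a Riesz basis of subspaces. By Corollary \ref{co:rank} their dimensions
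are $4N_0$ and $m$. For $m=2$ this is (b). For $m=1$ we take a unit vector in each line
$T\Ran P_\nu$ and any basis of $T\Ran P_*$ made of eigenfunctions and associated functions. This
gives (a).
\end{proof}

\begin{Note}
In case (b) the two eigenvalues of a pair approach each other, by Theorem \ref{tm:as} with $p=1$.
The exceptional subspace has even dimension. It can therefore be split into planes spanned by root
functions, after which all subspaces of the basis are two-dimensional.
\end{Note}

\end{document}
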